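# A short proof that transitive characteristically simple subgroups of quasiprimitive groups lie in the socle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daldegan and Schneider proved that if a finite quasiprimitive permutation group has nonabelian socle, then the socle contains every transitive nonabelian characteristically simple subgroup. Their proof treats seven O'Nan–Scott types in turn. We give one short counting argument that covers all of them and does not use the O'Nan–Scott theorem. It applies to any group with a transitive nonabelian minimal normal subgroup, and to any transitive direct product of nonabelian simple groups. The same count proves their companion theorem on wreath products.

## 1. Introduction

All groups and sets are finite. A permutation group is *quasiprimitive* if all its nontrivial normal subgroups are transitive. The *socle* $\operatorname{soc}(G)$ is the product of the minimal normal subgroups of $G$. We call a group *semisimple* if it is a direct product of nonabelian simple groups, not necessarily isomorphic. Every nonabelian characteristically simple group is semisimple.

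**Theorem A.** *Let $G$ be a quasiprimitive permutation group with nonabelian socle, and let $H$ be a transitive semisimple subgroup of $G$. Then $H\le \operatorname{soc}(G)$.*

**Theorem B.** *Let $|\Gamma|\ge2$ and $r\ge 2$, and let $H$ be a transitive semisimple subgroup of $\operatorname{Sym}(\Gamma)\wr S_r$ in its product action on $\Gamma^r$. Then $H$ lies in the base group $\operatorname{Sym}(\Gamma)^r$.*

### Previous work

For characteristically simple $H$, Theorem A is the main theorem of Daldegan and Schneider [3, Theorem 1.2], and Theorem B is [3, Theorem 1.1]. Earlier, Liebeck, Praeger and Saxl [7] gave a general description of transitive subgroups of primitive groups. Baddeley, Praeger and Schneider [1] classified the transitive simple subgroups of wreath products in product action.

The proof in [3] is the only one I know of, and recent work still quotes the theorem from there [4, Proposition 2.1]. It first establishes Theorem B, using a theorem of Praeger and Schneider [9, Theorem 1.2]. It then goes through the seven types with nonabelian socle in Praeger's O'Nan–Scott theorem for quasiprimitive groups [8]. This requires Scott's lemma on subdirect products, embedding theorems for wreath products, and Schreier's conjecture. The simple diagonal type needs a long separate argument with two further deep facts: every nonabelian simple group has order divisible by $4$, and every such group has a nontrivial cyclic Sylow subgroup.

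Daldegan and Schneider go on to combine Theorem A with classifications of factorizations of simple groups to list possibilities for $H$ [3, Theorem 1.3]. We do not revisit that application.

### What is new

We deduce Theorem A in a few lines from the following more general statement.

**Theorem C.** *Let $G\le\operatorname{Sym}(\Omega)$ have a transitive nonabelian minimal normal subgroup $M$, and let $H$ be a transitive semisimple subgroup of $G$. Then*

1. *$H$ normalizes every simple direct factor of $M$;*
2. *$H\le M\,C_G(M)$.*

Groups with a transitive minimal normal subgroup are the *innately transitive* groups of Bamberg and Praeger [2].

The proof of (1) is independent of the classification of finite simple groups and of the odd order theorem. Its deepest ingredient is Burnside's $p^aq^b$ theorem. Part (2) follows by one application of Schreier's conjecture. None of the other tools listed above is needed, and neither is Theorem B.

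The idea of splitting off the kernel of the action on the factors and comparing its number of orbits with a factorial comes from [3]. A similar use of Legendre's formula appears in [9]. Our counting lemma is a coordinate-free generalization of the count in the proof of [3, Theorem 1.1], with a direct proof.

The new step is to apply this count to the orbits of a maximal intransitive normal subgroup of $M$. At most two simple factors of $M$ move these orbits, so this partition of $\Omega$ has many independent translates. That observation replaces the whole case analysis.

## 2. Standard facts

We use the following textbook facts (see [5, Sections 4.2 and 4.3]).

- A semisimple group is perfect, and each of its normal subgroups is the product of some of its simple factors.
- A nonabelian minimal normal subgroup of a group $G$ is semisimple, and $G$ permutes its simple factors transitively by conjugation.
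- The centralizer of a transitive permutation group in the symmetric group is semiregular. A semiregular group has no proper transitive subgroup.

We also quote two theorems.

- **Burnside's theorem** [6, Theorem 3.10]. Groups of order $p^aq^b$, with $p,q$ prime, are soluble. In particular, the order of a nonabelian simple group has a prime divisor $p\ge5$.
- **Schreier's conjecture**, a consequence of the classification (see [5]). The outer automorphism group of a finite simple group is soluble.

Suppose that a semisimple group $H$ acts nontrivially on a set $V$ of size $m$, with kernel $K$. Let $L$ be the product of the simple factors of $H$ not in $K$. Then $L$ is nontrivial, perfect and faithful on $V$, so it embeds in $\operatorname{Alt}(V)$. Thus
$$
H=K\times L,\qquad m\ge5,\qquad |L|\ \text{ divides }\ m!/2. \tag{2.1}
$$

Finally, write $v_p(x)$ for the exponent of the prime $p$ in $x$. Legendre's formula gives $v_p(m!)=\sum_{i\ge1}\lfloor m/p^i\rfloor<m/(p-1)$, and so
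$$
v_p(m!)\le \frac{m-1}{p-1}. \tag{2.2}
$$
Hence, for $m\ge 2$, we have $v_p(m!/2)<m-1$ for every prime $p$. Therefore
$$
n^{m-1}\ \text{ does not divide }\ m!/2\qquad\text{for all } m,n\ge2. \tag{2.3}
$$

## 3. The counting lemma

Let $\mathcal P_1,\dots,\mathcal P_d$ be partitions of $\Omega$, each with $n$ parts. Call them *independent* if the $n^d$ intersections $A_1\cap\dots\cap A_d$, with $A_i\in\mathcal P_i$, all have the same size. This size is then $|\Omega|/n^d$. A partition is *invariant* under a group if the group permutes its parts.

**Lemma.** *Let $H=K\times L$ act transitively on $\Omega$, and let $\mathcal P$ be a $K$-invariant partition of $\Omega$ with $n$ parts. Suppose that $l_1,\dots,l_d\in L$ and that $\mathcal P^{l_1},\dots,\mathcal P^{l_d}$ are independent. Then $n^{d-1}$ divides $|L|$.*

*Proof.* Put
$$
\Delta=\bigcup_{A\in\mathcal P}\bigl(A^{l_1}\cap\dots\cap A^{l_d}\bigr).
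$$
The union is disjoint, so $|\Delta|=|\Omega|/n^{d-1}$. An element $k\in K$ commutes with every $l_i$, so it maps the term indexed by $A$ to the term indexed by $A^k$. Hence $\Delta$ is a union of $K$-orbits.

The group $L$ permutes the $K$-orbits on $\Omega$ transitively. So they have a common length $s$, and their number $|\Omega|/s$ divides $|L|$. This number equals $n^{d-1}\cdot|\Delta|/s$, and $|\Delta|/s$ is an integer. ∎

**Proof of Theorem B.** Suppose that $H$ has an orbit $V$ of size $m>1$ on the $r$ coordinates, and write $H=K\times L$ as in (2.1). For $v\in V$, let $\mathcal P_v$ be the partition of $\Gamma^r$ according to the value of coordinate $v$. These $m$ partitions are $K$-invariant and independent, and $L$ permutes them transitively. By the Lemma, $|\Gamma|^{m-1}$ divides $|L|$, and hence divides $m!/2$. This contradicts (2.3). ∎

## 4. Proofs of Theorems C and A

**Proof of Theorem C(1).** Let $\Sigma$ be the set of simple factors of $M$, on which $G$ acts by conjugation. For $e\subseteq\Sigma$, let $N_e$ be the product of the factors *not* in $e$, and let $\mathcal P_e$ be the partition of $\Omega$ into $N_e$-orbits. Then:

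- $\mathcal P_e$ is $M$-invariant;
- every factor not in $e$ fixes each part of $\mathcal P_e$;
- $(\mathcal P_e)^g=\mathcal P_{e^g}$ for all $g\in G$.

The partition $\mathcal P_\varnothing$ has one part, while $\mathcal P_\Sigma$ has $|\Omega|>1$ parts. Choose $e$ minimal under inclusion such that $n:=|\mathcal P_e|>1$. Then $e\neq\varnothing$.

*Step 1. Every $Q\in e$ is transitive on $\mathcal P_e$. Moreover, either $|e|=1$, or $|e|=2$ and $n$ is the order of a simple factor of $M$.*

Let $Q\in e$. By minimality of $e$, the group $N_{e\setminus\{Q\}}=N_eQ$ is transitive on $\Omega$. Hence $Q$ is transitive on $\mathcal P_e$. As $Q$ is simple and $n>1$, this action is faithful.

Let $Z$ be the centralizer in $\operatorname{Sym}(\mathcal P_e)$ of the group induced by $Q$, so $Z$ is semiregular. Any other factor $Q'\in e$ induces a transitive subgroup of $Z$, and therefore induces all of $Z$. Thus $Z\cong Q'$ and $n=|Q'|$. There cannot be two such factors $Q'$, since they would commute and $Z$ would be abelian. This proves Step 1.

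*Step 2. Independent translates.*

Suppose, for a contradiction, that $H$ moves some member of $\Sigma$. Since $G$ is transitive on $\Sigma$, we may replace $e$ by a $G$-conjugate and assume that $H$ moves a member of $e$. Put
$$
V=\bigcup_{h\in H}e^h,\qquad m=|V|.
$$
Then $H$ acts nontrivially on $V$. Write $H=K\times L$ as in (2.1), with $K$ the kernel of this action. Since $K$ fixes $e$, the partition $\mathcal P_e$ is $K$-invariant, and the sets $e^l$ with $l\in L$ cover $V$.

Choose a cover of $V$ by as few of these sets as possible, say $e_i=e^{l_i}$ for $1\le i\le d$. Then
$$
d\ge m/|e|.
$$
By minimality of the cover, each $e_i$ contains a factor $Q_i$ that lies in no other $e_j$. This $Q_i$ is transitive on $\mathcal P_{e_i}$ by Step 1, and it fixes every part of $\mathcal P_{e_j}$ for $j\ne i$. Hence $Q_1\times\dots\times Q_d$ is transitive on $\mathcal P_{e_1}\times\dots\times\mathcal P_{e_d}$.

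It follows that all intersections $A_1\cap\dots\cap A_d$ with $A_i\in\mathcal P_{e_i}$ have the same size. That is, the partitions $\mathcal P_{e_i}=(\mathcal P_e)^{l_i}$ are independent. By the Lemma and (2.1),
$$
n^{d-1}\ \text{ divides }\ m!/2. \tag{4.1}
$$

*Step 3. The contradiction.*

If $|e|=1$, then $d=m$, and (4.1) contradicts (2.3).

If $|e|=2$, then $n$ has a prime divisor $p\ge5$, by Step 1 and Burnside's theorem. Now (4.1) and (2.2) give
$$
\frac m2-1\;\le\; d-1\;\le\; v_p(m!)\;\le\;\frac{m-1}{4}.
$$
So $m\le3$, whereas $m\ge5$ by (2.1). ∎

**Proof of Theorem C(2).** By (1), conjugation defines a homomorphism $H\to\prod_{Q\in\Sigma}\operatorname{Out}(Q)$. The target is soluble by Schreier's conjecture and $H$ is perfect, so this homomorphism is trivial. Thus every element of $H$ induces an inner automorphism on each simple factor of $M$, and hence on $M$. This says that $H\le M\,C_G(M)$. ∎

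**Proof of Theorem A.** Since $\operatorname{soc}(G)$ is nonabelian, $G$ has a nonabelian minimal normal subgroup $M$. By quasiprimitivity $M$ is transitive, so Theorem C gives $H\le MC$, where $C=C_G(M)$.

The group $C$ is semiregular and normal in $G$. Any nontrivial normal subgroup of $G$ contained in $C$ is transitive, and so equals $C$. Hence $C$ is either trivial or a minimal normal subgroup of $G$. In both cases $H\le MC\le\operatorname{soc}(G)$. ∎

## 5. Remarks on the hypotheses

1. "Semisimple" cannot be weakened to "perfect" in any of the three theorems. Take $G=H=A_5\wr A_5$ in its primitive product action of degree $5^5$.

2. In Theorem C, the transitivity of $M$ cannot be dropped, and $M\,C_G(M)$ cannot be replaced by $\operatorname{soc}(G)$. Let $X=A_5\wr A_5\le A=A_{25}$, with base group $B$ and top group $T$. Let $G=A\times X$ act on the set $A$ by $\omega^{(a,x)}=a^{-1}\omega x$. The subgroup $H=A\times T$ is transitive and semisimple, but it moves the simple factors of the intransitive minimal normal subgroup $B$. Also, $A$ is a transitive minimal normal subgroup of $G$, yet $H\not\le\operatorname{soc}(G)=A\times B$.
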